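\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\id}{Id}
\newcommand{\lot}{\overset{\mathbf L}{\otimes}}
\newcommand{\Se}{\mathbb S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Spherical twists with smooth and proper source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every autoequivalence of a smooth and proper DG-category is the twist of a spherical functor whose source is again smooth and proper. This strengthens a theorem of Segal, whose source categories lose one of these two properties. For an autoequivalence of the derived category of a smooth projective variety, our source is an admissible subcategory of the derived category of a smooth projective scheme. We also show that one cannot always take the whole derived category of such a scheme: there is a cohomological obstruction, and every complex smooth projective variety has an autoequivalence for which this is impossible.
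\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$ and let $D(X)$ be its bounded derived category of coherent sheaves. Seidel and Thomas \cite{ST} attached an autoequivalence of $D(X)$ to each spherical object. Horja \cite{Hor} did the same for certain families of such objects. Both are instances of the \emph{twist}
$$t=\Cone(sr\rightarrow\id)$$
of a \emph{spherical functor} $s\colon\mathcal A\rightarrow\mathcal B$ with right adjoint $r$, a notion put on a firm footing in \cite{AL}. If nothing is asked of $\mathcal A$, then being a twist is no restriction at all:

\begin{theorem*}[\cite{Seg}]
Every autoequivalence of an enhanced triangulated category $\mathcal B$ is the twist of a spherical functor $\mathcal A\rightarrow\mathcal B$.
\end{theorem*}

Segal builds $\mathcal A$ from a square-zero extension of $\mathcal B$ by an invertible bimodule or, Koszul dually, from the tensor algebra of such a bimodule. The method was developed further by Barbacovi \cite{Bar} and Christ \cite{Chr}. These sources are far from the ones met in projective geometry. Already for $\mathcal B=D(\mathrm{pt})$ they come from the graded algebras $k[\epsilon]/\epsilon^2$ and $k\langle u\rangle$. The first is not smooth and the second is not proper.

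This leaves open the problem of deciding which autoequivalences are spherical twists \emph{within} smooth and proper geometry. We do not know a reference in which the problem is formally posed. It has a noncommutative version, where $\mathcal A$ is any smooth and proper DG-category, and a commutative one, where $\mathcal A=D(Z)$ for a smooth projective $Z$. We solve the first completely:

\begin{theorem}[see Theorem \ref{thm-main}]\label{thm-intro-main}
Let $\mathcal B$ be a smooth and proper DG-category over any field and let $\Phi$ be a Morita autoequivalence of $\mathcal B$. Then $\Phi$ is the twist of a spherical functor $\mathcal A\rightarrow\mathcal B$ with $\mathcal A$ smooth and proper. The category $\mathcal A$ has a semiorthogonal decomposition into two copies of $\mathcal B$.
\end{theorem}

The idea is to view Segal's tensor algebra as a noncommutative line bundle over $\mathcal B$ and to complete it to a $\mathbb P^1$-bundle. We define this bundle by a Kronecker quiver whose two arrows are the diagonal bimodule and $\Phi^{-1}[2]$. The spherical functor is the restriction to the zero section. Noncommutative $\mathbb P^1$-bundles go back to Van den Bergh \cite{VdB}. For $\mathcal B=D(\mathrm{pt})$ our $\mathcal A$ is the graded Kronecker category which Kuznetsov and Shinder use to resolve a categorical ordinary double point \cite{KS}. It is also close in spirit to the resolutions of nilpotent thickenings in \cite{KL}. Our spherical functor has a non-zero kernel, as the restriction to a section should.

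For algebraic varieties we deduce:

\begin{theorem}[see Theorem \ref{thm-geometric}]
Every autoequivalence of $D(X)$ is the twist of a spherical functor whose source is an admissible subcategory of $D(Z)$ for some smooth projective scheme $Z$.
\end{theorem}

Passing to a subcategory cannot be avoided. Write $\Se_X=(-)\otimes\omega_X[\dim X]$ for the Serre functor.

\begin{theorem}[see Theorem \ref{thm-obstruction}]\label{thm-intro-obstruction}
Let $k=\mathbb C$ and let $t$ be the twist of a spherical Fourier--Mukai transform $D(Z)\rightarrow D(X)$ with $Z$ smooth and projective. Then:
\begin{enumerate}
\item every eigenvalue of $t\,\Se_X$ on $H^\bullet(X,\mathbb Q)$ is $\pm1$;
\item if $t\simeq[n]$ with $n\neq0$, then $n>-\dim X$.
\end{enumerate}
\end{theorem}

For example, the Poincar\'e transform of an elliptic curve is not such a twist. Thus the commutative analogue of Theorem \ref{thm-intro-main} is false. We do not claim that the conditions of Theorem \ref{thm-intro-obstruction} are sufficient.

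The paper is organised as follows. Section \ref{sec-prelim} recalls what we need about bimodules and spherical functors. In Section \ref{sec-main} we construct $\mathcal A$ and the functor, compute both adjoints and prove the main theorem. Section \ref{sec-geometry} treats algebraic varieties.

\section{Preliminaries}\label{sec-prelim}

\subsection{DG-algebras and bimodules}

We work over a field $k$ and consider DG-categories up to Morita equivalence. A smooth and proper DG-category is Morita equivalent to a DG-algebra, so it suffices to treat DG-algebras.

Let $B$ be a DG-algebra. We write $D(B)$ for the derived category of right $B$-modules and $\Perf(B)$ for its subcategory of compact objects. The algebra $B$ is \emph{proper} if its total cohomology is finite-dimensional, and \emph{smooth} if it is perfect as a bimodule over itself.

An $A$-$B$-bimodule $P$ defines the functor $(-)\lot_AP\colon D(A)\rightarrow D(B)$. We say that $P$ is \emph{$A$-perfect}, resp.\ \emph{$B$-perfect}, if it is perfect as a left $A$-module, resp.\ as a right $B$-module. A \emph{Morita autoequivalence} of $B$ is the functor defined by a $B$-$B$-bimodule which is invertible under $\lot_B$. Equivalences preserve compact objects, so an invertible bimodule is perfect as a right module.

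\begin{lemma}[{cf.\ \cite[\S2.2]{AL}}]\label{lem-perfect}
Let $B$ be smooth. A $B$-$B$-bimodule $M$ which is perfect as a right module is perfect as a bimodule.
\end{lemma}

\begin{proof}
The endofunctor $(-)\lot_BM$ of the derived category of bimodules sends the free bimodule $B\otimes_kB$ to the perfect bimodule $B\otimes_kM$. Hence it preserves perfect bimodules. It sends $B$ to $M$.
\end{proof}

\subsection{Spherical bimodules}

Let $S$ be an $A$- and $B$-perfect $A$-$B$-bimodule and let $s\colon D(A)\rightarrow D(B)$ be its functor. The derived $A$-dual and the derived $B$-dual of $S$ define the left adjoint $l$ and the right adjoint $r$ of $s$. The units and counits of these adjunctions come from maps of bimodules \cite[\S2.2]{AL}. Taking their cones gives the \emph{twist} $t$ and the \emph{cotwist} $f$, together with exact triangles
\begin{equation}\label{eqn-triangles}
t[-1]\xrightarrow{\;j\;}sr\rightarrow\id_{D(B)}\rightarrow t,
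\qquad
f\rightarrow\id_{D(A)}\rightarrow rs\rightarrow f[1].
\end{equation}
Denote by
\begin{equation}\label{eqn-phi}
\varphi\colon lt[-1]\xrightarrow{\;l(j)\;}lsr\rightarrow r
\end{equation}
the transformation which corresponds to $j$ under the adjunction of $l$ and $s$.

\begin{theorem}[{\cite[Theorem 5.1]{AL}}]\label{thm-AL}
Any two of the following conditions imply all four:
\begin{enumerate}
\item $t$ is an autoequivalence of $D(B)$;
\item $f$ is an autoequivalence of $D(A)$;
\item $\varphi$ is an isomorphism;
\item the composition $r\rightarrow rsl\rightarrow fl[1]$ is an isomorphism.
\end{enumerate}
\end{theorem}

When these hold, $S$ and $s$ are called \emph{spherical}.

\section{Autoequivalences as spherical twists}\label{sec-main}

Throughout this section $B$ is a DG-algebra and $\Phi$ is a Morita autoequivalence of $B$. Set
$$\Psi=\Phi^{-1}[2]$$
and choose an $h$-projective bimodule $N$ which defines $\Psi$. Since $k$ is a field, $N$ is $h$-projective on each side. Hence $\Psi z=z\otimes_BN$ for every $B$-module $z$.

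\subsection{The Kronecker algebra}

\begin{defn}
Let $M=B\oplus N$. The \emph{Kronecker algebra} of $N$ is the DG-algebra
$$A=\begin{pmatrix}B&M\\0&B\end{pmatrix}.$$
We denote its diagonal idempotents by $e_1$ and $e_2$, so that $e_1Ae_2=M$. We denote by $\alpha\in e_1Ae_2$ the unit of the summand $B\subset M$.
\end{defn}

A right $A$-module $U$ is the same as a quadruple $(x,y,a,b)$, where $x=Ue_1$ and $y=Ue_2$ are $B$-modules and
$$a\colon x\rightarrow y,\qquad b\colon\Psi x\rightarrow y$$
are closed maps of degree $0$. The map $a$ is the multiplication by $\alpha$. We call $x$ and $y$ the \emph{first} and the \emph{second component} of $U$. A morphism in $D(A)$ is invertible if and only if both of its components are. The functor $U\mapsto Ue_i$ has the left adjoint $p_i=(-)\otimes_Be_iA$. The components of $p_1z$ are $z$ and $z\oplus\Psi z$, and those of $p_2z$ are $0$ and $z$.

The following is a standard property of gluing, cf.\ \cite{KL,Orl16}.

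\begin{prps}\label{prps-smooth}
There is a semiorthogonal decomposition
$$\Perf(A)=\bigl\langle p_2\Perf(B),\;p_1\Perf(B)\bigr\rangle$$
with both parts equivalent to $\Perf(B)$. If $B$ is proper, then so is $A$. If $B$ is smooth, then so is $A$.
\end{prps}

\begin{proof}
The functors $p_i$ are fully faithful since $e_iAe_i=B$. Their images generate since $A=e_1A\oplus e_2A$. They are semiorthogonal since the first component of $p_2z$ vanishes.

The bimodule $M$ is perfect as a right $B$-module. So if $B$ is proper, then $M$ and $A$ have finite-dimensional cohomology.

Consider the standard exact sequence of $A$-$A$-bimodules
$$0\rightarrow Ae_1\otimes_BM\otimes_Be_2A\rightarrow
(Ae_1\otimes_Be_1A)\oplus(Ae_2\otimes_Be_2A)\rightarrow A\rightarrow0.$$
Its tensor products agree with the derived ones, because $Ae_1$ and $e_2A$ are both isomorphic to $B$ over $B$. The functor $Ae_i\lot_B(-)\lot_Be_jA$ sends $B\otimes_kB$ to a direct summand of $A\otimes_kA$, so it preserves perfect bimodules. If $B$ is smooth, then $B$ and, by Lemma \ref{lem-perfect}, $M$ are perfect bimodules. Hence the first two terms of the sequence are perfect, and so is $A$.
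\end{proof}

\subsection{The functor and its adjoints}

The element $\alpha$ is closed, has degree $0$ and commutes with $B$. Right multiplication by it is therefore a map of $A$-$B$-bimodules $Ae_1\rightarrow Ae_2$.

\begin{defn}
Let $S=\Cone(Ae_1\xrightarrow{\cdot\alpha}Ae_2)$. The corresponding functor is
$$s(x,y,a,b)=\Cone(a).$$
Let $q\colon D(B)\rightarrow D(A)$ be the functor
$$qz=(z,\Psi z,0,\id).$$
It is defined by the $B$-$A$-bimodule $Q=qB$.
\end{defn}

The bimodule $S$ is $A$-perfect by construction. As a right $B$-module it is quasi-isomorphic to $N\oplus B$, so it is also $B$-perfect. Thus $l$, $r$ and $t$ are defined. We write
$$\delta\colon sU\rightarrow Ue_1[1]$$
for the canonical map from the cone of $a$ to the shift of its source.

There is an exact sequence of $B$-$A$-bimodules
\begin{equation}\label{eqn-Q}
0\rightarrow e_2A\xrightarrow{\;\alpha\cdot\;}e_1A\xrightarrow{\;\pi\;}Q\rightarrow0.
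\end{equation}
The induced map $\pi\colon p_1z\rightarrow qz$ is the identity on first components.

\begin{lemma}\label{lem-left}
We have $l\simeq q[-1]$. Moreover, suppose that $g\colon qz\rightarrow U$ corresponds to $h\colon z[1]\rightarrow sU$ under the resulting adjunction. Then the first component of $g$ is $\pm(\delta h)[-1]$.
\end{lemma}

\begin{proof}
The $A$-dual of $Ae_i$ is $e_iA$, and the dual of right multiplication by $\alpha$ is left multiplication by $\alpha$. Dualising the exact triangle
$$Ae_1\rightarrow Ae_2\rightarrow S\xrightarrow{\;\delta\;}Ae_1[1]$$
and comparing with \eqref{eqn-Q} identifies the dual of $S$ with $Q[-1]$ and the dual of $\delta$ with $\pm\pi[-1]$. This proves the first claim. It also shows that composing with $\delta$ corresponds, under the adjunctions, to precomposing with $\pm\pi$. So $g\pi\colon p_1z\rightarrow U$ is adjoint to $\pm(\delta h)[-1]\colon z\rightarrow Ue_1$. The adjoint of $g\pi$ is its first component, which equals the first component of $g$.
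\end{proof}

The map $a$ of the quadruple $qz$ is zero, so
\begin{equation}\label{eqn-split}
sqz=\Psi z\oplus z[1].
\end{equation}
Here $\delta$ is the projection onto the second summand. Let $\varepsilon\colon sq\rightarrow\Psi$ be the projection onto the first. It comes from a map of bimodules $Q\otimes_AS\rightarrow N$.

\begin{lemma}\label{lem-right}
The transformation $q\rightarrow r\Psi$ adjoint to $\varepsilon$ is an isomorphism. It identifies the counit $sr\Psi\rightarrow\Psi$ with $\varepsilon$.
\end{lemma}

\begin{proof}
The second claim is formal. For the first, we have to show that
\begin{equation}\label{eqn-universal}
\RHom_A(U,qz)\rightarrow\RHom_B(sU,\Psi z),\qquad g\mapsto\varepsilon\circ s(g),
\end{equation}
is an isomorphism for all $U$ and $z$. Both sides are exact in $U$ and turn direct sums into products. It is thus enough to take $U=e_2A$ and $U=e_1A$.

For $U=e_2A$ we have $sU=B$. Both sides of \eqref{eqn-universal} are $\Psi z$ and the map is the identity.

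For $U=e_1A$ the left hand side is $z$. An element $v\in z$ corresponds to the map $e_1A\rightarrow qz$ with second component
$$B\oplus N\rightarrow z\otimes_BN,\qquad(\beta,n)\mapsto v\otimes n.$$
The inclusion of $N$ into $sU=\Cone(B\rightarrow B\oplus N)$ is a quasi-isomorphism. Restricting along it turns \eqref{eqn-universal} into
$$z\rightarrow\RHom_B(N,z\otimes_BN),\qquad v\mapsto(n\mapsto v\otimes n).$$
This is the unit of the adjunction between $\Psi$ and $\RHom_B(N,-)$. It is an isomorphism because $\Psi$ is an equivalence.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm-main}
The bimodule $S$ is spherical and its twist is isomorphic to $\Phi$ as a bimodule. The functors $s$, $l$ and $r$ preserve perfect modules. If $B$ is smooth and proper, then so is $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-right} and \eqref{eqn-split} we have
$$t\Psi\simeq\Cone(\varepsilon)\simeq[2].$$
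These isomorphisms come from maps of bimodules. Hence $t\simeq\Psi^{-1}[2]\simeq\Phi$ as bimodules, and condition (1) of Theorem \ref{thm-AL} holds.

We now verify condition (3). Every object of $D(B)$ is isomorphic to $\Psi z$ for some $z$, so it suffices to evaluate $\varphi$ there. Identify $r\Psi z$ with $qz$. The first triangle in \eqref{eqn-triangles} becomes
$$t\Psi z[-1]\xrightarrow{\;j\;}\Psi z\oplus z[1]\xrightarrow{\;\varepsilon\;}\Psi z\rightarrow t\Psi z.$$
As $\varepsilon$ is the projection onto the first summand, the composition $\delta j\colon t\Psi z[-1]\rightarrow z[1]$ is an isomorphism. Use it to identify the source of $j$ with $z[1]$, so that $\delta j=\id$.

By Lemma \ref{lem-left} the morphism $\varphi_{\Psi z}$, being adjoint to $j$, is then an endomorphism of $qz$ whose first component is $\varphi_1=\pm\id_z$. Let $\varphi_2$ be its second component. The structure map $b$ is a natural transformation on $D(A)$, so $\varphi_2\circ b=b\circ\Psi(\varphi_1)$. For $qz$ the map $b$ is the identity, so $\varphi_2=\Psi(\varphi_1)$ is invertible too. Thus $\varphi$ is an isomorphism, and $S$ is spherical by Theorem \ref{thm-AL}.

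The functor $s$ preserves perfect modules since $S$ is $B$-perfect. So does $q$, by \eqref{eqn-Q}, and hence so do $l\simeq q[-1]$ and $r\simeq q\Psi^{-1}$. The last assertion is Proposition \ref{prps-smooth}.
\end{proof}

As a by-product, every autoequivalence is induced by a Serre functor.

\begin{cor}
Let $B$ be smooth and proper and let $\Theta$ be a Morita autoequivalence of $B$. There exist a smooth and proper DG-algebra $A$ and a faithful exact functor $q\colon\Perf(B)\rightarrow\Perf(A)$ with $\Se_A\,q\simeq q\,\Theta$, where $\Se_A$ is the Serre functor of $\Perf(A)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-main} to $\Phi=\Theta\,\Se_B^{-1}[1]$. The functor $q$ is faithful, because its composition with taking the first component is the identity. Serre duality gives $\Se_Al\simeq r\Se_B$. Therefore
$$\Se_Aq\simeq r\Se_B[1]\simeq q\Psi^{-1}\Se_B[1]\simeq q\Phi\Se_B[-1]\simeq q\Theta.\qedhere$$
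\end{proof}

\section{Applications to algebraic geometry}\label{sec-geometry}

\subsection{Admissible subcategories as sources}

Let $X$ be a smooth projective variety over $k$. Then $D(X)\simeq\Perf(B)$ for a smooth and proper DG-algebra $B$, and Fourier--Mukai kernels correspond to bimodules \cite[\S8]{Toe}. Every $k$-linear exact autoequivalence of $D(X)$ is a Fourier--Mukai transform \cite{Orl97}, so it is a Morita autoequivalence of $B$.

Call a DG-category \emph{geometric} if it is Morita equivalent to an admissible subcategory of $D(Z)$, with its induced enhancement, for a smooth projective scheme $Z$. Orlov proved that the gluing of two geometric DG-categories along a bimodule with finite-dimensional total cohomology is geometric \cite[Theorem 4.15]{Orl16}.

\begin{theorem}\label{thm-geometric}
Let $\Phi$ be a $k$-linear exact autoequivalence of $D(X)$. There exist a smooth projective scheme $Z$, an admissible subcategory $\mathcal A\subset D(Z)$ and a spherical functor $\mathcal A\rightarrow D(X)$ with twist $\Phi$.
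\end{theorem}

\begin{proof}
Take $\mathcal A=\Perf(A)$ as in Theorem \ref{thm-main}. It is the gluing of two copies of $D(X)$ along $B\oplus N$, which has finite-dimensional total cohomology. Hence it is geometric.
\end{proof}

\subsection{Varieties as sources}

Let now $k=\mathbb C$. A Fourier--Mukai transform $g$ induces a map $g^H$ on rational cohomology. This map is compatible with composition and depends additively on the $K$-theory class of the kernel \cite[Ch.~5]{Huy}. The proof below rests on the relation between twists and Serre functors, which is well known, see e.g.\ \cite{Add,KP}.

\begin{theorem}\label{thm-obstruction}
Let $Z$ be a smooth projective scheme, not necessarily connected, and let $s\colon D(Z)\rightarrow D(X)$ be a spherical Fourier--Mukai transform with twist $t$.
\begin{enumerate}
\item All eigenvalues of $\tau=(t\,\Se_X)^H$ are $\pm1$.
\item If $t\simeq[n]$ with $n\neq0$, then $n=\dim Z_0-\dim X+1$ for some connected component $Z_0$ of $Z$. In particular, $n>-\dim X$.
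\end{enumerate}
\end{theorem}

\begin{proof}
On the level of kernels we have $r\Se_X\simeq\Se_Zl$ by Serre duality, and $lt[-1]\simeq r$ by sphericity. Hence
\begin{equation}\label{eqn-serre}
l\,t\,\Se_X\simeq\Se_Z\,l\,[1].
\end{equation}

(1) The squares of $\Se_X^H$ and $\Se_Z^H$ are multiplications by Chern characters of line bundles, so they are unipotent. Let $V=H^\bullet(X,\mathbb Q)$ and $W=\ker l^H$. By \eqref{eqn-serre} the subspace $W$ is $\tau$-invariant, and the injection $V/W\rightarrow H^\bullet(Z,\mathbb Q)$ intertwines $\tau$ with $-\Se_Z^H$. So $\tau^2$ is unipotent on $V/W$.

Let $v\in W$. Then $r^H\Se_X^Hv=\Se_Z^Hl^Hv=0$. Since $t^H=\id-s^Hr^H$, we get $\tau v=\Se_X^Hv$. So $\tau$ and $\Se_X^H$ agree on $W$, and $\tau^2$ is unipotent on $W$ as well.

(2) As $t$ is not the identity, $s$ and $l$ are non-zero. Choose $G\in D(X)$ and a component $Z_0$ on which $lG$ is non-zero. Iterating \eqref{eqn-serre} gives, for all $m\geq0$,
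$$l(G\otimes\omega_X^m)|_{Z_0}\simeq
(lG)|_{Z_0}\otimes\omega_{Z_0}^m\,\bigl[m(\dim Z_0-\dim X+1-n)\bigr].$$
A Fourier--Mukai transform has finite cohomological amplitude. The cohomology sheaves of the left hand side therefore lie in a range of degrees independent of $m$. Since $(lG)|_{Z_0}\neq0$, the shift on the right must vanish.
\end{proof}

\begin{cor}
None of the following is the twist of a spherical Fourier--Mukai transform from a smooth projective scheme:
\begin{enumerate}
\item the shift $[-\dim X-1]$, for any $X$;
\item the functor $g^*$, for an automorphism $g$ of $X$ with an eigenvalue other than $\pm1$ on $H^\bullet(X,\mathbb Q)$;
\item the Poincar\'e transform of an elliptic curve.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm-obstruction}(2). For the second, $g^*$ commutes with $\Se_X^H$, and $\Se_X^H$ is unipotent up to sign. So $(g^*\Se_X)^H$ and $g^*$ have the same eigenvalues up to sign, and Theorem \ref{thm-obstruction}(1) applies. For the third, $\Se_X^H=-\id$, while the Poincar\'e transform acts on $H^0\oplus H^2$ with square $-\id$ and hence with eigenvalues $\pm i$.
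\end{proof}

By Theorem \ref{thm-geometric}, each of them is the twist of a spherical functor from an admissible subcategory.

\end{document}
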